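\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DC}{\mathcal D}
\newcommand{\MC}{\mathcal M}
\newcommand{\RC}{\mathcal R}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\const}{const}

\begin{document}
\title[Jack measures with symplectic matrix kernels]{Spiked $z$-measures and the classification of Jack measures with symplectic matrix kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strahov expressed the correlation functions of the $z$-measures with Jack parameter $2$ as Pfaffians of a matrix kernel built from one antisymmetric function. We extend this formula, with an explicit kernel, to a larger family of Jack measures, the spiked $z$-measures. We then show that this family is maximal: among all Jack measures with nonzero weights, defined by two arbitrary complex specializations, the spiked $z$-measures are the only ones for which such a formula holds.
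\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and formulation of the problem}
Okounkov's Schur measures \cite{Ok} are determinantal for every pair of specializations of the algebra of symmetric functions. Replacing the Schur functions by the Jack functions with parameter $\theta=2$ gives the Jack measures, which are discrete relatives of the $\beta=4$ ensembles of Random Matrix Theory. Pfaffian formulas have been known only for very special Jack measures.

Let $\MC$ be a complex measure of total mass one on the set $\Y$ of Young diagrams. Put $\DC_2(\lambda)=\{\lambda_i-2i\}_{i\ge1}$, and let
$$
\varrho(X)=\MC(\{\lambda: X\subset\DC_2(\lambda)\}),\qquad X=\{x_1,\dots,x_n\}\subset\Z .
$$
We say that $\MC$ has a \emph{symplectic kernel} if there is an antisymmetric function $S$ on $\Z\times\Z$ such that, for all $X$,
\begin{equation}\label{Pf}
\varrho(X)=\Pf\begin{bmatrix}S(x_i+1,x_j+1)&-S(x_i+1,x_j)\\-S(x_i,x_j+1)&S(x_i,x_j)\end{bmatrix}_{i,j=1}^n .
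\end{equation}
The right-hand side is also the Pfaffian of $S$ restricted to the list $x_1,x_1+1,\dots,x_n,x_n+1$. Allowing a nonzero prefactor $\prod_i\omega(x_i)$ gives nothing new: one absorbs it by multiplying $S(x,y)$ by $f(x)f(y)$, where $f(x)f(x+1)=\omega(x)$.

The main theorem of Strahov \cite{S1} establishes \eqref{Pf} for the $z$-measures with $\theta=2$ and $z'=z-1$. In \cite{S2} he obtained it for all admissible $z,z'$. Our problem is to find all Jack measures with $\theta=2$ and nonzero weights for which \eqref{Pf} holds, and to compute $S$ for each of them. As in \cite{S1}, transposition of diagrams transfers the answer to $\theta=1/2$.

\subsection{Summary of results}
\subsubsection{The kernel of the spiked $z$-measures}
We introduce measures with one more parameter than the $z$-measures, the spike. Theorem \ref{Direct} gives their kernel in terms of contour integrals of elementary functions.

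\subsubsection{The converse}
Theorem \ref{Converse} states that no other Jack measure with nonzero weights has a symplectic kernel. It assumes neither positivity nor any special form of the specializations, and it puts no restriction on $S$.

\subsubsection{Positive specializations}
If both specializations are strictly positive, only the spiked Plancherel measures remain. Their kernel is expressed through Bessel functions in Theorem \ref{Planch}.

\subsection{Remarks on related works}
\subsubsection{}
Gorbunov \cite[Question 6.1]{Go} asks for which specializations the Jack measures with parameter $2$ or $1/2$ are Pfaffian. We answer this for measures with nonzero weights and for kernels of the form \eqref{Pf}, which is the form found in \cite{S1,S2}. We do not exclude $2\times2$ kernels of a different form, and we do not classify measures with vanishing weights.

\subsubsection{}
The continuous prototype of the spiked $z$-measures is the rank one quaternionic Wishart model solved by Wang \cite{Wa}. Lemma \ref{Det} is a lattice version of his determinant, and is closely related to Cuenca's integral formula for Jack characters \cite{Cu}. The use of a basis with a tridiagonal skew Gram matrix is familiar from \cite{AFNM}, and the matrix $\Upsilon$ below is the one in \cite{S1}. Analytic continuation in the number of particles is the method of Borodin and Olshanski \cite{BO2}, also used in \cite{S2}.

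\subsubsection{}
The proof of the converse uses the two-row formula of Jing and J\'ozefiak \cite{JJ}, the shifted Jack polynomials \cite{OO1}, and Harris's uniform position theorem \cite{ACGH}. The specialization argument in Section \ref{SecRat} is similar in spirit to Wibmer's Chevalley theorem for difference equations \cite{Wi}.

\section{Jack measures and the spiked $z$-measures}
We follow Macdonald \cite[Ch.~VI]{Ma}, whose Jack parameter is $1/\theta$. Put
$$
H(\lambda)=\prod_{(i,j)\in\lambda}(\lambda_i-j+\theta(\lambda_j'-i)+1),\quad
H'(\lambda)=\prod_{(i,j)\in\lambda}(\lambda_i-j+\theta(\lambda_j'-i)+\theta).
$$
The Jack functions $P_\lambda$ and $Q_\lambda=P_\lambda H'(\lambda)/H(\lambda)$ satisfy the Cauchy identity $\sum_\lambda P_\lambda(x)Q_\lambda(y)=\exp(\theta\sum_k p_k(x)p_k(y)/k)$. Under the specialization $p_k\mapsto\gamma\sigma^{k-1}/\theta$ we have
\begin{equation}\label{Hom}
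Q_\lambda\mapsto\frac{(\gamma|\sigma)_\lambda}{H(\lambda)},\qquad
(\gamma|\sigma)_\lambda=\prod_{(i,j)\in\lambda}\bigl(\gamma+\sigma(j-1-\theta(i-1))\bigr).
\end{equation}

Let $\theta=2$. Let $\pi,\pi'$ be homomorphisms from the algebra of symmetric functions to $\C$ such that
\begin{equation}\label{Conv}
\sum_\lambda r^{|\lambda|}\,|\pi(P_\lambda)\pi'(Q_\lambda)|<\infty\quad\text{for some }r>1,
\end{equation}
and such that $\mathcal Z=\sum_\lambda\pi(P_\lambda)\pi'(Q_\lambda)\neq0$. The \emph{Jack measure} is
$$
\MC_{\pi,\pi'}(\lambda)=\mathcal Z^{-1}\pi(P_\lambda)\pi'(Q_\lambda).
$$
It is symmetric in $\pi,\pi'$. We call it a \emph{spiked $z$-measure} if
\begin{equation}\label{Spike}
\pi(p_k)=\tfrac12\gamma\sigma^{k-1}+\alpha^k-\sigma^k,\qquad \pi'(p_k)=\tfrac12\gamma'\sigma'^{\,k-1},
\end{equation}
where the five complex parameters satisfy
\begin{equation}\label{Par}
(\gamma+\sigma x)(\gamma'+\sigma'x)\ne0\quad(x\in\Z),\qquad |\sigma'|\max(|\sigma|,|\alpha|)<1 .
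\end{equation}
This measure does not change under the rescaling
\begin{equation}\label{Scale}
(\sigma,\gamma,\alpha;\sigma',\gamma')\mapsto(c\sigma,c\gamma,c\alpha;\sigma'/c,\gamma'/c).
\end{equation}
We may thus arrange $|\sigma|,|\alpha|,|\sigma'|<1$. Then \eqref{Conv} and $\mathcal Z\neq 0$ follow from the Cauchy identity and the Cauchy--Schwarz inequality.

If $\sigma=\sigma'=\alpha=\sqrt\xi$, $\gamma=z\sqrt\xi$ and $\gamma'=z'\sqrt\xi$, then \eqref{Hom} shows that we get the $z$-measure $\MC_{z,z',2,\xi}$ of \cite{BO1,S1}. Each $\pi(P_\lambda)$ is a polynomial in $\alpha$ that is nonzero at $\alpha=\sigma$. Hence all weights are nonzero for all but countably many $\alpha$.

\section{Main results}
Let $\Upsilon$ be the antisymmetric matrix indexed by $k,m\geq1$ such that, for $k>m$, we have $\Upsilon_{k,m}=1$ if $k$ is even and $m$ is odd, and $\Upsilon_{k,m}=0$ otherwise. Put
$$
h(w)=(1-\sigma w)^{-\gamma/\sigma},\qquad \tilde h(w)=(1-\sigma'w)^{-\gamma'/\sigma'},
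$$
to be read as $e^{\gamma w}$ if $\sigma=0$ and as $e^{\gamma'w}$ if $\sigma'=0$. Let $f:\Z\to\C\setminus\{0\}$ be any solution of
\begin{equation}\label{f}
\frac{f(x+1)}{f(x-1)}=\frac{\gamma'+\sigma'(x+1)}{\gamma+\sigma x}.
\end{equation}

\begin{thm}\label{Direct}
a) Every spiked $z$-measure satisfies \eqref{Pf} with
\begin{equation}\label{S}
S(x,y)=(1-\sigma\sigma')\frac{\tilde h(\sigma)}{h(\sigma')}\sum_{k,m=1}^\infty\Phi_k(x)\Upsilon_{k,m}\Phi_m(y).
\end{equation}
Here $\Phi_k(x)=I_k(x)f(x)/f(-k)$,
$$
I_k(x)=\frac1{2\pi i}\oint\frac{h(1/w)}{\tilde h(w)}\,\frac{(w-\sigma)^{k-1}}{(1-\sigma'w)^k}\,\chi_k(w)\,w^x\,dw,
$$
$$
\chi_1(w)=\frac{(1-\sigma'\alpha)(w-\sigma)}{(1-\sigma'\sigma)(w-\alpha)},\qquad \chi_k(w)=1\quad(k\ge2),
$$
and the contour is a positively oriented circle about $0$ with $\max(|\sigma|,|\alpha|)<|w|<1/|\sigma'|$. The series converges absolutely.

b) Let $\sigma=\sigma'=\sqrt\xi$, $\gamma=z\sqrt\xi$, $\gamma'=z'\sqrt\xi$. For $k\geq 2$, and also for $k=1$ if $\alpha=\sigma$,
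$$
I_k(x)=\xi^{\frac{x+k}2}\,\frac{\Gamma(x+z+1)}{\Gamma(z+1-k)}\,\frac{F(x+z+1,k-z';x+k+1;\xi)}{\Gamma(x+k+1)},
$$
where $F$ is the Gauss hypergeometric function.
\end{thm}

\begin{thm}\label{Converse}
Let $\MC_{\pi,\pi'}$ be a Jack measure with $\theta=2$ all of whose weights are nonzero. It has a symplectic kernel if and only if, possibly after interchanging $\pi$ and $\pi'$, it is a spiked $z$-measure.
\end{thm}

\begin{rem}
1) Another choice of $f$ multiplies $S(x,y)$ by $c_xc_y/(c_0c_1)$, where $c_x$ depends only on the parity of $x$. This does not change \eqref{Pf}.

2) For the $z$-measure with $z'=z-1$ one can take $f=1$. Summing the geometric series in \eqref{S} and substituting $w\mapsto-1/w$ gives the double integral of \cite[Theorem 3.1]{S1}, up to the immaterial sign $(-1)^{x+y+1}$.
\end{rem}

\section{Proof of Theorem \ref{Direct}}
We begin with a degenerate case. Let $\sigma=1$, $\gamma=2N$, $\sigma'=\xi$, $\gamma'=\xi z'$, where $N$ is a positive integer, $\alpha$ and $z'$ are generic, and $\xi$ is small. Then $\pi(P_\lambda)=P_\lambda(\alpha,1^{N-1})$, so $\lambda$ has at most $N$ rows. Put
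$$
y_i=\lambda_i-2i+2N,\qquad b=z'-2N+2,\qquad m(y)=\xi^y(b)_y/y! .
$$

\begin{lem}\label{Det}
The weight of $\lambda$ is proportional to
$$
\prod_{i=1}^Nm(y_i)\cdot\det[\varphi(y_i),\varphi(y_i+1)],
$$
where the rows correspond to the $2N$ functions $\varphi(y)=1,y,\dots,y^{2N-2},\alpha^y$.
\end{lem}
\begin{proof}
For $\alpha=1$ the weight is proportional to $\prod m(y_i)$ times the Vandermonde determinant of the $2N$ nodes $y_i,y_i+1$; see \cite[Section 4]{BS}. The binomial formula \cite[(3.2)]{OO1} and the generating series \cite[(2.10)]{OO2} of the shifted one-row functions $Q^*_k$ read, for $\theta=2$,
\begin{gather*}
\frac{P_\lambda(\alpha,1^{N-1})}{P_\lambda(1^N)}=\sum_{k\ge0}Q^*_k(\lambda)\frac{(\alpha-1)^k}{(2N)_k},\\
\prod_{i=1}^N\frac1{(v-y_i)(v-y_i-1)}=\sum_{k\ge0}\frac{Q_k^*(\lambda)}{v(v-1)\cdots(v-2N-k+1)}.
\end{gather*}
Both sums are finite. Multiply the second identity by $\alpha^v$ and add up the residues. On the left we get the divided difference of $\alpha^v$ at our nodes, that is, the determinant in the lemma divided by the Vandermonde determinant. On the right we get the first sum times $(\alpha-1)^{2N-1}/(2N-1)!$.
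\end{proof}

For $1\le k\le 2N$ and $x\geq-2N$ write $n=2N-k$ and $y=x+2N$. Substitute $\zeta=(w-1)/(1-\xi w)$ in the integral:
$$
I_k(x)=\frac1{2\pi i\,(1-\xi)}\oint\zeta^{-n-1}(1-\xi w)^{b-1}\chi_k\,w^y\,d\zeta,\qquad\chi_1=\frac\zeta{\zeta-\zeta(\alpha)}.
$$
Taking residues shows that $I_k$ is a polynomial of degree $n$ for $k\ge2$, and that $I_1$ is a nonzero multiple of $\alpha^y$ plus a polynomial of degree at most $2N-2$. By \eqref{f} we can choose $f$ on $x\ge-2N$ with $f(x)f(x+1)=m(y)$. The weight of $\{x_1,\dots,x_N\}$ is then proportional to $\det[\Phi_k(x_i),\Phi_k(x_i+1)]$.

For such a measure the Tracy--Widom formula (\cite{TW}; see \cite[Lemma 5.1]{S1}) gives \eqref{Pf} with $S(x,y)=-\sum_{k,l}\Phi_k(x)(\mathcal A^{-1})_{k,l}\Phi_l(y)$, where
$$
\mathcal A_{k,l}=\sum_{x\ge-2N}\bigl(\Phi_k(x)\Phi_l(x+1)-\Phi_k(x+1)\Phi_l(x)\bigr).
$$
To compute $\mathcal A$, note that
\begin{multline*}
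\sum_{y\ge0}m(y)(ww')^y(w'-w)=(w'-w)(1-\xi ww')^{-b}\\
=\left(\frac{1-\xi}{(1-\xi w)(1-\xi w')}\right)^{b-1}(\zeta'-\zeta)(1-\xi\zeta\zeta')^{-b}.
\end{multline*}
Hence, for $k<l$ and $n'=2N-l$,
$$
f(-k)f(-l)\mathcal A_{k,l}=\frac{(1-\xi)^{b-3}}{(2\pi i)^2}\oint\!\!\oint\frac{(\zeta'-\zeta)\,\chi_k\,d\zeta\,d\zeta'}{(1-\xi\zeta\zeta')^{b}\zeta^{n+1}\zeta'^{\,n'+1}}.
$$
The $\zeta'$-integral is a polynomial in $\zeta$ with leading term $-m(n')\zeta^{n'+1}$. Since $n'+1\le n$ and $\chi_k=1+O(1/\zeta)$, the right-hand side equals $-(1-\xi)^{b-3}m(n')\delta_{l,k+1}$. Therefore
$$
\mathcal A_{k,l}=-(1-\xi)^{b-3}(\delta_{l,k+1}-\delta_{k,l+1}),\qquad
-(\mathcal A^{-1})_{k,l}=(1-\xi)^{2N-z'+1}\Upsilon_{k,l}.
$$
This proves \eqref{S} in the degenerate case, with the sum restricted to $k,m\le2N$.

In the general case multiply all five parameters by $\varepsilon$, and normalize $f(0)=f(1)=1$. Then $f$ does not depend on $\varepsilon$. The integrand of $I_k(x)$ is $w^{x+k-1}$ times a power series in $\varepsilon w$ and $\varepsilon/w$, so $I_k(x)=O(\varepsilon^{|x+k|})$. Thus each Taylor coefficient in $\varepsilon$ of the right-hand side of \eqref{Pf} involves finitely many $k,m$ and is a rational function of the parameters. The corresponding coefficient of $\varrho(X)$ is a polynomial. Both are invariant under \eqref{Scale}. By the degenerate case they agree on the hyperplane $\gamma=2N\sigma$ for every large $N$, so they agree identically.

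It remains to check convergence. Suppose that $\sigma\ne0$. For $k\geq2$ use the variable $\zeta=(w-\sigma)/(1-\sigma'w)$. It maps the disc $|w|<1/|\sigma'|$ onto a convex domain, and the singular points $0,\sigma$ to $-\sigma,0$. Shrinking the contour to the segment $[-\sigma,0]$ gives $I_k(x)=O((|\sigma|+\delta)^k)$ for every $\delta>0$. By \eqref{f}, $1/f(-k)=O((|\sigma'/\sigma|^{1/2}+\delta)^k)$. Since $|\sigma\sigma'|<1$, the $\Phi_k(x)$ decay geometrically in $k$. If $\sigma=0$, the circle $|w|=1/k$ gives $|I_k(x)|\le C^k/k!$, while $|1/f(-k)|\le C^k\sqrt{k!}$.

These bounds are uniform for $\varepsilon$ near the unit circle. By the maximum principle the right-hand side of \eqref{Pf} is holomorphic for $|\varepsilon|\le1$, as is the left-hand side. This proves a). Part b) follows by expanding $(1-\sqrt\xi/w)^{k-1-z}(1-\sqrt\xi w)^{z'-k}$ in binomial series.\qed

\section{Proof of Theorem \ref{Converse}}
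One implication is Theorem \ref{Direct}. For the other, assume that $\MC=\MC_{\pi,\pi'}$ has nonzero weights and satisfies \eqref{Pf}. Write $W(\mu)=\MC(\mu')$, so that the parts of $\mu$ are column lengths. We first show that $W$ has rank at most two as a function of the first two parts. We then solve this condition.

\subsection{A rank condition}
Two sequences in $a$ have the same \emph{germ} if they agree for all large $a$.

\begin{prop}\label{Rank}
For every partition $\eta$, the germs of the sequences $a\mapsto W(a,b,\eta)$, $b\ge\eta_1$, span a space of dimension at most two.
\end{prop}
\begin{proof}
We omit $\eta$ from the notation. Regard $x\in\DC_2(\mu')$ as a domino $\{x,x+1\}$. The dominoes cover $\Z$ except for the holes $j-1-2\mu_j$, $j\geq 1$. Fix a large $a_*$. Let $V=\{-2a_*,\dots,1-2\eta_1\}$, let $2n=|V|$, and let $V^\circ$ be $V$ without its last point. For $\mu=(a,b,\eta)$ with $a\le a_*$, the holes in $V$ are $-2a$ and $1-2b$, and the set $Y=\DC_2(\mu')\setminus V^\circ$ does not depend on $a,b$. Any $\DC_2(\lambda)$ has exactly $N$ points in $[-2N,\infty)$ for large $N$. Hence every diagram with $\DC_2(\lambda)\setminus V^\circ=Y$ has exactly $n-1$ points in $V^\circ$.

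Let $\Lambda=\{-L,\dots,L\}\setminus V^\circ$. Form the antisymmetric matrix of values of $S$ on the list $V$ followed by the pairs $(x,x+1)$, $x\in\Lambda$. In the diagonal block of each pair with $x\notin Y$, subtract $1$ from $S(x,x+1)$, keeping the matrix antisymmetric. For $A\subset V$, let $[A]$ be $(-1)^{|\Lambda\setminus Y|}$ times the Pfaffian of this matrix with the rows and columns $A$ deleted. If $V\setminus A$ is tiled by dominoes at a set $X$, then \eqref{Pf} and inclusion--exclusion give
$$
[A]=\MC\bigl(X\subset\DC_2(\lambda),\ \DC_2(\lambda)\cap\Lambda=Y\cap\Lambda\bigr).
$$
These numbers converge as $L\to\infty$. In particular $[\varnothing]\to0$, and $W_L(a,b):=[-2a,1-2b]\to W(a,b)$.

For $i<j<k<l$ we have the Pfaffian identity \cite{Kn}
$$
[\varnothing][i,j,k,l]=[i,j][k,l]-[i,k][j,l]+[i,l][j,k].
$$
Apply it to $-2a<1-2b'<-2a'<1-2b$, where $a_*\geq a\ge b'>a'\ge b$. The complement of these four points in $V$ is tiled by dominoes, so the left-hand side tends to zero. We obtain
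\begin{multline}\label{Three}
[1-2b',-2a']\,W_L(a,b)\\=[-2a,-2a']\,[1-2b',1-2b]-W_L(a,b')W_L(a',b)+o(1).
\end{multline}

Suppose that the germs for $b_1,b_2,b_3$ are independent. Take any $a_0\ge\max b_j$ and put $b'=a_0+2$. Choose $a_1,a_2,a_3\ge b'$ with $\det[W(a_i,b_j)]\ne0$, and take $a_*\geq\max a_i$. Let $a'$ be $a_0$ or $a_0+1$. Then $[1-2b',-2a']\to0$, for otherwise \eqref{Three} would exhibit $[W(a_i,b_j)]$ as a limit of matrices of rank at most two. Therefore
$$
[-2a_1,-2a']\,[1-2b',1-2b_j]\to W(a_1,b')W(a',b_j)\ne0 .
$$
The second factor on the left does not depend on $a'$. So the vectors $(W(a_0,b_j))_j$ and $(W(a_0+1,b_j))_j$ are proportional. Since $a_0$ was arbitrary, this contradicts independence.
\end{proof}

\subsection{Passing to $\theta=1/2$}\label{SecForm}
From now on the Jack functions, $H$ and $H'$ refer to $\theta=1/2$. By the duality of Jack functions \cite[VI.10]{Ma},
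$$
W(\mu)=\const\cdot\frac{H(\mu)}{H'(\mu)}\,Q^{(1)}_\mu Q^{(2)}_\mu .
$$
The superscripts denote the specializations under which the generators $g_k=Q_{(k)}$ take the values $g_k^{(1)}=\pi(e_k)$ and $g^{(2)}_k=\pi'(e_k)$. Put $G_i(t)=\sum_kg^{(i)}_kt^k$. All $Q_\mu^{(i)}$ are nonzero, and in particular so are all $g^{(i)}_k$ and $e^{(i)}_k$. Moreover,
\begin{equation}\label{N}
G_i\ \text{is not a polynomial times }(1-\kappa t)^{-\nu}\ \text{with }\nu\in\tfrac12\Z .
\end{equation}
Indeed, such a series is a finite product of factors $(1-\kappa t)^{-1/2}$ and $1+ct$. By the Pieri rules, $Q_\mu$ would then vanish unless $\mu$ is a union of a bounded number of horizontal and vertical strips.

The formula of Jing and J\'ozefiak \cite{JJ} states that
\begin{equation}\label{JJ}
Q_{(a,b)}=\sum_{r=0}^bc_r(a-b)\,g_{b-r}\,g_{a+r},\qquad
c_r(d)=\frac{(-\frac12)_r}{r!}\,\frac{(d+1)_{r-1}(d+2r)}{(d+\frac32)_r},
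\end{equation}
with $c_0=1$. Let $L^{(i)}_b(a)=Q^{(i)}_{(a,b)}/g^{(i)}_a$. Computing the hook products, we find that $W(a,b)/W(a)$ equals, up to a nonzero factor depending only on $b$,
$$
u_b(a)=n_b(a)L_b^{(1)}(a)L_b^{(2)}(a),\qquad n_b(a)=\prod_{j=0}^{b-1}\Bigl(1-\frac1{4(a-j)^2}\Bigr).
$$
Fix $\beta\ge2$ such that, for $\eta=\varnothing$ and $\eta=(1)$, the space in Proposition \ref{Rank} is spanned by the germs with $b<\beta$. Since $u_0=1$, there is a germ $u$ among $u_0,\dots,u_{\beta-1}$ and there are constants $(A_b,B_b)\neq(0,0)$ such that
\begin{equation}\label{u}
u_b=A_b+B_bu\qquad(b\ge0).
\end{equation}

We also need the Pieri rule
\begin{equation}\label{Pieri}
e_kQ_{(a,b)}=\sum_\mu\phi_\mu Q_\mu\qquad(k=1,2),
\end{equation}
where $\mu/(a,b)$ is a vertical $k$-strip and $\phi_\mu\neq0$. Let $\mu=(a,b,1^k)$ with $b\ge1$ and $k\le2$. Formulas \eqref{JJ} and \eqref{Pieri} express $Q_\mu^{(i)}$ as a linear combination of $g^{(i)}_a,\dots,g^{(i)}_{|\mu|}$ with coefficients rational in $a$. Differentiating \eqref{Hom} at $\gamma=0$ gives the coefficient of $g_{|\mu|}$:
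$$
t_\mu=\frac{|\mu|}{H(\mu)}\prod_{(i,j)\in\mu\setminus(1,1)}\Bigl(j-1-\frac{i-1}2\Bigr)\ne0 .
$$

Now consider $\phi_\mu$, $t_\mu/|\mu|$, and the ratio of the values of $H/H'$ at $\mu$ and at $(a)$. They depend on $a$ only through boxes of the first row. After cancellation they are rational functions of $a$ with no zeros or poles in $\operatorname{Re}a<-3$, \emph{for every $b$}. By \eqref{JJ}, all coefficients in the above linear combinations are therefore regular for $\operatorname{Re}a<-5$.

\subsection{The sequences $g^{(i)}_a$ are hypergeometric}\label{SecRat}
\begin{prop}\label{Rat}
For large $a$, the ratios $r_i(a)=g^{(i)}_{a+1}/g^{(i)}_a$ are rational functions of $a$. The resulting rational function $u$ is not constant.
\end{prop}
\begin{proof}
We would like to evaluate \eqref{u} at the zero $a=b-\frac12$ and at the pole $a=b-1$ of $n_b$. Steps 1 and 2 give a meaning to this.

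\emph{Step 1: a recursion.} Define the state
$$
s(a)=\bigl(a;\ r_1(a+j),r_2(a+j):\ 0\le j<\beta\bigr).
$$
Let $\RC$ be the ring of functions of the state that are rational in $a$ and polynomial in the other coordinates. Put $x_i=g^{(i)}_{a+\beta+1}/g^{(i)}_a$. Let $\mu$ run over $(a+1,\beta)$, $(a,\beta+1)$ and $(a,\beta,1)$. Then $Q^{(i)}_\mu/g^{(i)}_a=t_\mu(x_i+y_{i,\mu})$ with $y_{i,\mu}\in\RC$.

By the choice of $\beta$, for large $a$ each $W(\mu)$ is a fixed linear combination of $W(a+1,b)$, $W(a,b)$ and $W(a,b,1)$ with $b<\beta$. Hence, for large $a$,
\begin{equation}\label{Hyp}
(x_1+y_{1,\mu})(x_2+y_{2,\mu})\in\RC .
\end{equation}
By \eqref{Pieri} with $k=1$, we have $\sum\phi_\mu t_\mu=0$ and $\sum\phi_\mu t_\mu y_{i,\mu}=e^{(i)}_1L^{(i)}_\beta$. Adding the three relations \eqref{Hyp} with weights $\phi_\mu t_\mu$ gives
$$
e_1^{(2)}L^{(2)}_\beta x_1+e_1^{(1)}L^{(1)}_\beta x_2\in\RC .
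$$
Both coefficients are nonzero for all large $a$. Substitution in \eqref{Hyp} gives quadratic equations for $x_1$ and $x_2$. So there is a polynomial $\Omega(s)$, nonzero at $s(a)$ for all large $a$, such that the coordinates of $s(a+1)$ satisfy fixed monic equations with coefficients in $\C[s(a),1/\Omega(s(a))]$.

\emph{Step 2: specialization.} Let $Z_j$ be the Zariski closure of the points $(s(a),\dots,s(a+j))$, $a\ge a_0$, where $a_0$ is so large that the closure no longer depends on it. These points are dense in each irreducible component of $Z_j$. Thus every polynomial identity valid for large $a$ holds on each component, $a$ is not constant there, and $\Omega$ does not vanish identically at any of the states $s_0,\dots,s_j$. By Step 1, in the function field of a component each $s_{l+1}$ is algebraic over $\C(s_l)$. In particular all $Z_j$ have the same dimension $\delta$.

Call a component of $Z_j$ a \emph{chain} if each of its states has transcendence degree $\delta$. Chains exist for every $j$: take a component whose last state dominates a $\delta$-dimensional component of $Z_0$. In a chain, each $s_l$ is the generic point of a component of $Z_0$, and each pair $(s_l,s_{l+1})$ is the generic point of a chain in $Z_1$.

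We claim that there is $c_0$, independent of the chain, with the following property for real $c\ge c_0$. If a place of the function field sends $s_0$ to the generic point of a component of the fibre $a=c$ of its locus, then this place is finite on all $s_l$.

To see this, delete the set $\Omega=0$ from $Z_0$. From each chain in $Z_1$ delete a proper closed subset outside which the projection to $s_1$ has finite fibres. The deleted sets have finitely many components, so for $c\ge c_0$ they contain no $(\delta-1)$-dimensional component of a fibre $a=c$. Suppose that the image $\bar s_l$ of $s_l$ is finite and has transcendence degree $\delta-1$. Then $\Omega(\bar s_l)\neq0$, so $\bar s_{l+1}$ is finite by Step 1. The pair $(\bar s_l,\bar s_{l+1})$ avoids the deleted set, so $\bar s_{l+1}$ again has transcendence degree $\delta-1$. The claim follows by induction.

\emph{Step 3: evaluation.} Call a component $C$ of $Z_0$ \emph{good} if it is the locus of $s_0$ in arbitrarily long chains. Apply the places of Step 2 to \eqref{u}, with $b$ large. At $a=b-\frac12$ the function $n_b$ vanishes and the $c_r(a-b)$ are finite. Hence $B_b\ne0$, and $u=-A_b/B_b$ on this whole fibre of a good $C$.

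A function on $C$ that is constant on infinitely many nonempty fibres of $a$ is a rational function of $a$. Therefore $u_1=A_1+B_1u$ equals a rational function $U(a)$ on $C$. Its values at large half-integers do not depend on $C$, so neither does $U$.

At $a=k=b-1$ the function $n_b$ has a pole, $c_1(-1)=-1$, and $c_r(-1)=0$ for $r\ge2$. Thus on the fibre $a=k$ of $C$ the coordinates $r_1,r_2$ with $j=0$ satisfy
$$
\bigl(g^{(1)}_{k+1}-g^{(1)}_kr_1\bigr)\bigl(g^{(2)}_{k+1}-g^{(2)}_kr_2\bigr)=0 .
$$
In other words, at each point of this fibre one of $r_1,r_2$ takes its true value $r_i(k)$. Suppose that $U(k)$ equals the true value $u_1(k)$, which is nonzero. Since $u_1=n_1\prod_i(g_1^{(i)}+c_1(a-1)r_i)$, both $r_1$ and $r_2$ then take their true values on the whole fibre.

This applies to the infinitely many $k$ with $s(k)\in C$. So $r_1,r_2$ are rational functions of $a$ on every good component. In a sufficiently long chain the loci of $s_0,\dots,s_{\beta-1}$ are all good, and hence $\delta=1$. Then every component of every $Z_j$ is a chain, and every component of $Z_0$ is good. It follows that $U(k)=u_1(k)$ for all large $k$. By the previous paragraph, the $r_i(k)$ are given for all large $k$ by the rational functions attached to any one component.

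Finally, for large $b$ the nonzero rational function $u_b$ vanishes at $b-\frac12$. So $u$ is not constant.
\end{proof}

\subsection{The generating series}
\begin{prop}\label{Form}
Each $G_i$ has one of the forms
$$
P(t)(1-\kappa t)^{-\nu}\quad\bigl(P(1/\kappa)\ne0,\ \nu\notin\tfrac12\Z\bigr),\qquad P(t)e^{\kappa t},
$$
where $P$ is a polynomial and $\kappa\ne0$.
\end{prop}
\begin{proof}
First we show that the $r_i$ are bounded at infinity. If $r_1(a)\to\infty$, then $L_b^{(1)}$ grows at least like $a^b$. By \eqref{u}, $L^{(2)}_b\to0$ for all large $b$. So $r_2$ has a finite limit $\kappa$. By \eqref{JJ}, the limit of $L^{(2)}_b$ is the coefficient of $t^b$ in $(1-\kappa t)^{1/2}G_2(t)$. This contradicts \eqref{N}. The same argument applies to $r_2$.

Write $r_i(a)=\kappa\prod_j(-a-v_j)/\prod_j(-a-w_j)$, so that there are at most as many $v$'s as $w$'s. Put
$$
\tilde g_i(a)=\kappa^a\prod_j\Gamma(1-a-w_j)\Big/\prod_j\Gamma(1-a-v_j).
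$$
Then $\tilde g_i(a+1)=r_i(a)\tilde g_i(a)$, and $\tilde g_i$ has no zeros or poles far to the left. For complex $a$ and $\mu=(a,b,1^k)$, $k\le2$, define $\tilde Q^{(i)}_\mu$ by replacing $g^{(i)}_{a+r}$ with $\tilde g_i(a+r)$ in the linear combinations of Section \ref{SecForm}. These functions satisfy \eqref{Pieri}. By Proposition \ref{Rank}, the rational functions $W(a,b,1^k)/W(a)$ span a finite-dimensional space, so their poles lie in one finite set. Hence there is $T>5$ such that
\begin{equation}\label{Reg}
\tilde Q^{(1)}_\mu\tilde Q^{(2)}_\mu\ \text{is holomorphic in }\operatorname{Re}a<-T\ \text{for all }b\geq 1,\ k\le2 .
\end{equation}

Let $\rho$ be the residue of $\tilde g_1$ at $0$. For $n\in\C$ put
$$
F_n(\varepsilon)=\tilde g_1(n+\varepsilon)-\rho\, g^{(1)}_n/\varepsilon,
$$
where $g_n=0$ for $n\notin\Z_{\ge0}$. We claim that every $F_n$ is regular at $\varepsilon=0$.

The right-hand side of \eqref{JJ} vanishes when $a$ is a negative integer. Indeed, with $l=b-a$,
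$$
c_r(-l)=\binom lr\frac{(-\frac12)_r(-\frac12)_{l-r}}{(-\frac12)_l}\,\frac{l-2r}l ,
$$
so the terms $r$ and $l-r$ cancel. By \eqref{Pieri}, the linear combinations for $(a,b,1^k)$ also vanish at integers $a<-T$. Consequently, for $\operatorname{Re}a<-T$, the polar part of $\tilde Q^{(1)}_\mu$ at $a$ does not change if we replace each $\tilde g_1(a+r+\varepsilon)$ by $F_{a+r}(\varepsilon)$.

Suppose that some $F_n$ has a pole, and take the leftmost such $n$ in its class modulo $\Z$. Then $(n+\varepsilon)F_n(\varepsilon)$ has a pole; for $n=0$ this is because $F_0$ has no residue. Let $b$ be large and $a+b+k=n$. By the properties of $t_\mu/|\mu|$, the function $\tilde Q^{(1)}_\mu$ has a pole at $a$. By \eqref{Reg}, $\tilde Q^{(2)}_\mu$ vanishes there. Now \eqref{Pieri} and $e_k^{(2)}\neq 0$ show that $\tilde Q^{(2)}_{(a,b)}$ vanishes at $a=n-1-b$ and at $a=n-2-b$. At these two points $\tilde Q^{(1)}_{(a,b)}$ is regular, so $u_b$ vanishes at both. By \eqref{u}, $u(n-1-b)=u(n-2-b)$ for all large $b$. Thus $u$ is constant, contrary to Proposition \ref{Rat}. This proves the claim.

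So $\tilde g_1$ has at most simple poles, located at $n\in\Z_{\ge0}$, with residues $\rho g^{(1)}_n$. Looking far to the right, we see that each nonintegral class modulo $\Z$ contains at least as many $v$'s as $w$'s. If $\rho=0$, the same holds for the class $\Z$. Then the gamma functions cancel in pairs, and $\tilde g_1$ is $\kappa^a$ times a polynomial, contrary to \eqref{N}.

Hence $\rho\ne0$, the class $\Z$ contains exactly one extra $w$, and at most one $v$ is unpaired. This means that
$$
\tilde g_1(a)=\kappa^aR(a)\frac{\Gamma(-a)}{\Gamma(1-a-\nu)}\quad(\nu\notin\Z)\qquad\text{or}\qquad \tilde g_1(a)=\kappa^aR(a)\Gamma(-a),
$$
with $R$ rational. Any poles of $R$ are cancelled by zeros of $1/\Gamma(1-a-\nu)$. Decreasing $\nu$ by an integer, we may therefore assume that $R$ is a polynomial. Taking residues, we find that $g_n^{(1)}$ is proportional to $\kappa^nR(n)(\nu)_n/n!$ or to $(-\kappa)^nR(n)/n!$ for \emph{all} $n\ge0$. Together with \eqref{N} this gives the stated form of $G_1$. The series $G_2$ is treated in the same way.
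\end{proof}

\subsection{There is at most one spike}
Let $m_i$ be the degree of the polynomial $P$ for $G_i$. Omitting $i$, write
$$
G(t)=G^0(t)\tilde P\Bigl(\frac t{1-\sigma_0 t}\Bigr),\qquad G^0(t)=(1-\sigma_0t)^{-\gamma_0/\sigma_0},\qquad\deg\tilde P=m,
$$
where $(\gamma_0,\sigma_0)$ is $(\kappa(\nu-m),\kappa)$ or $(\kappa,0)$. Let $P^*_\eta$ be the shifted Jack polynomials. By \cite[(5.2)]{OO1}, $e^{p_1}P_\eta=\sum_\mu P^*_\eta(\mu)P_\mu/H(\mu)$.

The operator $\sum_jt_j^2\partial/\partial t_j$ is the commutator of the Laplace--Beltrami operator with $p_1$. It therefore acts on Jack functions as $p_1$ does, with the extra factor $j-1-\frac{i-1}2$ for the added box $(i,j)$. Exponentiating $\gamma_0p_1+\sigma_0\sum t_j^2\partial/\partial t_j$ gives
$$
\prod_jG^0(t_j)\cdot P_\eta\Bigl(\frac{t}{1-\sigma_0t}\Bigr)=\sum_\mu\frac{(\gamma_0|\sigma_0)_\mu}{(\gamma_0|\sigma_0)_\eta}\,\frac{P^*_\eta(\mu)}{H(\mu)}\,P_\mu(t).
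$$
Expand $\prod_j\tilde P(s_j)=\sum_{\eta_1\le m}q_\eta P_\eta(s)$. By the Cauchy identity, for $\mu$ with at most $N$ rows,
\begin{equation}\label{tau}
Q_\mu=\frac{(\gamma_0|\sigma_0)_\mu}{H(\mu)}\,\tau(x),\qquad\tau(x)=\sum_\eta\frac{q_\eta P^*_\eta(\mu)}{(\gamma_0|\sigma_0)_\eta},\qquad x_j=\mu_j+\frac{N-j}2 .
\end{equation}
The polynomial $\tau$ is symmetric in $x_1,\dots,x_N$. The tableau formulas \cite[(2.4), (2.5)]{OO1} give two further facts:
\begin{itemize}
\item[(i)] $\tau$ has degree at most $m$ in each variable;
\item[(ii)] the coefficient of $x_1^m$ is a nonzero multiple of the polynomial $\tau(x_2,\dots,x_N)$ formed with the same $\tilde P$ and with $\gamma_0-\sigma_0/2$ in place of $\gamma_0$.
\end{itemize}
For $\theta=1/2$, the quantity $1/(H(\mu)H'(\mu))$ is $\prod_{j<l}(x_j-x_l)$ times nonzero factors each depending on one $x_j$. By Proposition \ref{Rank}, the antisymmetric polynomial
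$$
\Psi(x)=\tau_1(x)\tau_2(x)\prod_{j<l}(x_j-x_l)
$$
has rank at most two as a kernel in $x_1,x_2$. This holds for all values of $x_3,\dots,x_N$, because the $3\times3$ minors vanish on a Zariski dense set.

\begin{lem}
One of $m_1,m_2$ is zero.
\end{lem}
\begin{proof}
Take $N>m_1+m_2+2$. The rank condition says that $\Psi$ satisfies the three-term Pl\"ucker relations. Fix a generic $N$-tuple $y$. By induction on the number of changed entries, these relations determine $\Psi$ from its values on the tuples that differ from $y$ in one entry. Hence $\Psi(x)=\Psi(y)\det[\varphi_l(x_j)]$, where $\Psi(y)\varphi_l(x)$ is $\Psi(y)$ with $y_l$ replaced by $x$. Let $\varphi_0$ be the greatest common divisor of $\varphi_1,\dots,\varphi_N$.

These polynomials parametrize a nondegenerate curve in $\mathbb P^{N-1}$, whose degree is at least $N-1$. By (i), $\deg\varphi_l<2(N-1)$, so the parametrization is birational. By the uniform position theorem \cite[Ch.~III, \S1]{ACGH}, the Galois group of a generic hyperplane section of an irreducible curve is the full symmetric group. Apply this to the hyperplane through the generic points $x_2,\dots,x_N$. Its remaining intersection points are simple and conjugate over $\C(x_2,\dots,x_N)$. Thus $\tau_1\tau_2/\varphi_0(x_1)$ is irreducible or a unit in $\C(x_2,\dots,x_N)[x_1]$.

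It follows that one of the factors, say $\tau_2$, is a function of $x_1$ times a function of the other variables. By \eqref{tau}, $Q^{(2)}_{(a,1)}/g^{(2)}_a=\const\cdot a/(2a+1)$. By \eqref{JJ}, $Q_{(a,1)}=g_1g_a-\frac{a+1}{2a+1}g_{a+1}$. Hence $(a+1)g^{(2)}_{a+1}=(g^{(2)}_1+ca)g^{(2)}_a$ for some $c$ and all $a\ge0$. So $G_2$ is a power of $1-ct$ or an exponential, and $m_2=0$.
\end{proof}

\begin{lem}
If $m_2=0$, then $m_1\le1$.
\end{lem}
\begin{proof}
Take $N=2$ and omit the index $1$. With $x=a+\frac12$, formula \eqref{tau} gives
$$
\frac{k_b\Psi(x,b)}{\Psi(x,0)}=L_b(a)\prod_{j=0}^{b-1}\Bigl(1-\frac1{2(a-j)}\Bigr),\qquad k_b=\frac1{b!}\prod_{j=0}^{b-1}\bigl(\gamma_0+\sigma_0(j-\tfrac12)\bigr).
$$
As $a\to\infty$, expand the generating series in $b$ of the right-hand side coefficientwise as $f_0(t)-f_1(t)/(2a)+O(a^{-2})$. Let $f_2(t)=\sum_bk_b\Psi(b,0)t^b$. Since $\Psi$ has rank at most two, $f_0,f_1,f_2$ are linearly dependent. We have $f_0(0)=1$ and $f_1(0)=f_2(0)=0$. So $f_1$ and $f_2$ are proportional. Rescaling $t$, we may assume that $\kappa=1$.

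Suppose that $G=Pe^t$. Then $g_a=R(a)/a!$, where $R(a)=\tau(a+\frac12,0)$ has degree $m$. By \eqref{JJ}, $f_1=tG'+tG$. Thus
$$
f_1=\sum_{b\ge1}\frac{R(b)+R(b-1)}{(b-1)!}\,t^b,\qquad f_2=\sum_{b\ge1}\frac{R(b-\frac12)}{(b-1)!}\,t^b .
$$
Hence $R(b)+R(b-1)=2R(b-\frac12)$, which forces $m\le1$.

Suppose now that $G=\sum_{k=0}^m\omega_k(1-t)^{k-\nu}$ with $\omega_0\omega_m\ne0$. Up to $O(a^{-2})$ we have
$$
\frac{g_{a+r}}{g_a}=1+\frac{r(\nu-1)}a,\qquad c_r(a-b)=\frac{(-\frac12)_r}{r!}\Bigl(1+\frac r{2a}\Bigr).
$$
Therefore $f_0=(1-t)^{1/2}G$, and
$$
f_1=tf_0'+\frac{(\nu-\frac12)t}{1-t}f_0=t\sum_k\omega_k(2\nu-k-1)(1-t)^{k-\nu-1/2}.
$$
On the other hand, $\tau(a+\frac12,0)=\sum_k\omega_k(a+\nu-m)_{m-k}/(\nu-m)_{m-k}$, which gives
$$
f_2=(\nu-m-\tfrac12)\,t\sum_k\omega_k\frac{(\nu-m+\frac12)_{m-k}}{(\nu-m)_{m-k}}(1-t)^{k-\nu-1/2}.
$$
Comparing the terms $k=0$ and $k=m$, we get
\begin{equation}\label{nu}
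\frac{2\nu-1}{2\nu-m-1}=\frac{(\nu-m+\frac12)_m}{(\nu-m)_m}.
\end{equation}
Now start from $\Psi$ in $j+2$ variables and take the leading coefficient in $j$ of them. By (ii), the rank condition also holds with $\nu-j/2$ in place of $\nu$. So \eqref{nu} holds for infinitely many values of $\nu$, hence identically. Its right-hand side has $m$ distinct poles and its left-hand side has at most one. Thus $m\le1$.
\end{proof}

After a possible interchange of $\pi$ and $\pi'$, we have shown that
$$
\sum_k\pi(e_k)t^k=(1+\alpha t)(1+\sigma t)^{\frac\gamma{2\sigma}-1},\qquad\sum_k\pi'(e_k)t^k=(1+\sigma't)^{\frac{\gamma'}{2\sigma'}}
$$
for some parameters, with the usual meaning when $\sigma$ or $\sigma'$ is zero. This is \eqref{Spike}, and \eqref{N} gives the first condition in \eqref{Par}.

For the second condition, note that $(k+1)\mathcal Z\MC((k))$ is the product of the coefficients of $t^k$ in $(1-\alpha t)^{-2}(1-\sigma t)^2h(t)$ and in $\tilde h(t)$. The first series has radius of convergence $1/\max(|\sigma|,|\alpha|)$. The $k$th roots of the moduli of the coefficients of the second tend to $|\sigma'|$. So the second condition in \eqref{Par} follows from \eqref{Conv}. Theorem \ref{Converse} is proved.\qed

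\section{The Pfaffian process defined by the spiked Plancherel measure}
We return to $\theta=2$.

\begin{thm}\label{Planch}
Suppose that $\pi(P_\lambda)>0$ and $\pi'(P_\lambda)>0$ for all $\lambda$.

a) The Jack measure $\MC_{\pi,\pi'}$ has a symplectic kernel if and only if, up to interchange and the rescaling \eqref{Scale},
$$
\pi(p_k)=\tfrac12\gamma\,\delta_{k,1}+\alpha^k,\qquad\pi'(p_k)=\tfrac12\gamma\,\delta_{k,1},\qquad\gamma>0,\ \alpha\ge0 .
$$

b) In this case one can take $S(x,y)=\sum_{k,m\ge1}\Phi_k(x)\Upsilon_{k,m}\Phi_m(y)$, where
$$
\Phi_1(x)=\sum_{j\ge0}\alpha^jJ_{x+1-j}(2\gamma),\qquad\Phi_k(x)=J_{x+k}(2\gamma)\quad(k\ge2),
$$
and $J_n$ is the Bessel function.
\end{thm}
\begin{proof}
By Kerov, Okounkov and Olshanski \cite{KOO}, a specialization is nonnegative on all $P_\lambda$ exactly when it sends $\sum e_kt^k$ to
$$
e^{ct}\prod_i(1+\alpha_it)(1-\beta_it)^{-1/2}
$$
with nonnegative summable parameters. It is strictly positive if $c>0$. The exponents here lie in $\frac12\Z$. So \eqref{Spike} and \eqref{Par} are compatible with positivity precisely when $\sigma=\sigma'=0$, $\gamma,\gamma'>0$ and $\alpha\ge0$. Rescaling makes $\gamma=\gamma'$, and a) follows from Theorem \ref{Converse}.

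For b), take $f=1$ in Theorem \ref{Direct}. The prefactor in \eqref{S} equals $1$, $\chi_1(w)=\sum_{j\geq 0}(\alpha/w)^j$, and $h(1/w)/\tilde h(w)=\sum_nJ_n(2\gamma)w^{-n}$.
\end{proof}

For $\alpha=0$ this is the Bessel kernel of \cite[Theorem 7.1]{S1}.

\begin{thebibliography}{99}
\bibitem{AFNM} M. Adler, P. J. Forrester, T. Nagao, P. van Moerbeke, \emph{Classical skew orthogonal polynomials and random matrices}, J. Stat. Phys. 99 (2000).
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves}, Vol.~I, Springer, 1985.
\bibitem{BO1} A. Borodin, G. Olshanski, \emph{Z-measures on partitions and their scaling limits}, European J. Combin. 26 (2005).
\bibitem{BO2} A. Borodin, G. Olshanski, \emph{Meixner polynomials and random partitions}, Mosc. Math. J. 6 (2006).
\bibitem{BS} A. Borodin, E. Strahov, \emph{Correlation kernels for discrete symplectic and orthogonal ensembles}, Comm. Math. Phys. 286 (2009); arXiv:0712.1693.
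\bibitem{Cu} C. Cuenca, \emph{Pieri integral formula and asymptotics of Jack unitary characters}, Selecta Math. 24 (2018).
\bibitem{Go} S. M. Gorbunov, \emph{Gessel-type expansion for the circular $\beta$-ensemble and central limit theorem for the sine-$\beta$ process for $\beta\le2$}, arXiv:2510.15172.
\bibitem{JJ} N. Jing, T. J\'ozefiak, \emph{A formula for two-row Macdonald functions}, Duke Math. J. 67 (1992), 377--385.
\bibitem{KOO} S. Kerov, A. Okounkov, G. Olshanski, \emph{The boundary of the Young graph with Jack edge multiplicities}, Int. Math. Res. Not. (1998).
\bibitem{Kn} D. E. Knuth, \emph{Overlapping Pfaffians}, Electron. J. Combin. 3 (1996).
\bibitem{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem{Ok} A. Okounkov, \emph{Infinite wedge and random partitions}, Selecta Math. 7 (2001).
\bibitem{OO1} A. Okounkov, G. Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997); arXiv:q-alg/9608020.
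\bibitem{OO2} A. Okounkov, G. Olshanski, \emph{Asymptotics of Jack polynomials as the number of variables goes to infinity}, Int. Math. Res. Not. (1998).
\bibitem{S1} E. Strahov, \emph{Matrix kernels for measures on partitions}, arXiv:0804.2419.
\bibitem{S2} E. Strahov, \emph{The $z$-measures on partitions, Pfaffian point processes, and the matrix hypergeometric kernel}, Adv. Math. 224 (2010); arXiv:0905.1994.
\bibitem{TW} C. A. Tracy, H. Widom, \emph{Correlation functions, cluster functions, and spacing distributions for random matrices}, J. Stat. Phys. 92 (1998).
\bibitem{Wa} D. Wang, \emph{The largest sample eigenvalue distribution in the rank 1 quaternionic spiked model of Wishart ensemble}, Ann. Probab. 37 (2009); arXiv:0711.2722.
\bibitem{Wi} M. Wibmer, \emph{A Chevalley theorem for difference equations}, Math. Ann. 354 (2012).
\end{thebibliography}
\end{document}
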